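\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\P{{\bf P}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}

\begin{document}
\title{\bf Complete Convergence for Noncritical Contact Processes in a Random Environment on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on the whole lattice $\ZZ^d$, $d\ge2$, with recovery rate one and static i.i.d.\ infection rates of law $\mu$. We prove complete convergence in almost every environment whenever $\mu$ is not on the boundary of the set of laws for which the process survives. The rates may vanish and may be unbounded. Away from criticality, this confirms a conjecture of Yao and Chen, who treated the half space. The main step is to show that every supercritical process survives in a slab.
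\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60K35

\section{Introduction}

This paper concerns complete convergence for the contact process in a random environment on $\ZZ^d$, $d\ge2$. Each unoriented nearest-neighbor edge $e$ carries a rate $\lambda_e$. Under $\P^\mu$ these rates are independent, with common law $\mu$ on $[0,\infty)$. Given $\lambda=(\lambda_e)$, an infected site recovers at rate $1$ and infects its neighbor across $e$ at rate $\lambda_e$. We write $\xi^A_t$ for the process started from $A$, $\P_\lambda$ for the quenched law, $\P$ for the annealed law, and $\nu_\lambda$ for the upper invariant measure.

We say that $\xi^A$ \emph{survives} if there is $x\in A$ with $\xi^x_t\ne\emptyset$ for all $t$. This is the usual definition for finite $A$. For infinite $A$ it excludes spurious survival in infinitely many finite clusters of positive rates.

For constant rates, complete convergence is due to Bezuidenhout and Grimmett \cite{BG}. On the half space, Chen and Yao \cite{CY} proved it for $\mu$ supported on $\{0,c\}$, and Yao and Chen \cite{YC} proved it for every $\mu$; see also \cite{Y}. Yao and Chen conjectured that it holds on the whole space. Their blocks are built from survival in the half space, which was not known to follow from survival in $\ZZ^d$. On $\ZZ^d$, Garet and Marchand \cite{GM12} proved a shape theorem when the rates are uniformly above the homogeneous critical value. In that regime the blocks of \cite{BG} are available by comparison.

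Let $\cS$ be the set of laws $\mu$ with $\P(\xi^0\text{ survives})>0$ on $\ZZ^d$. Call $\mu$ \emph{critical} if it lies on the boundary of $\cS$ for the topology of weak convergence, and \emph{supercritical} if it lies in the interior. Our main result is the following.

\begin{thm}\label{t:1}
If $\mu$ is not critical, then for $\P^\mu$-almost every $\lambda$ and all $A\subseteq\ZZ^d$,
$$
\xi^A_t\Rightarrow \nu_\lambda\cdot\P_\lambda(\xi^A\text{ survives})+\delta_\emptyset\cdot\P_\lambda(\xi^A\text{ does not survive})\qquad(t\to\infty).
$$
The same holds for every $\mu\notin\cS$.
\end{thm}

Supercriticality can be checked by a single comparison.

\medskip\noindent{\bf (H)} There are $\eps\in(0,1)$ and a finitely supported $\mu_0\in\cS$, with largest support point $b$, such that $\mu$ stochastically dominates the law of $(1+\eps)X$, where $X$ has law $\mu_\eps:=(1-\eps)\mu_0+\eps\delta_b$.

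\begin{thm}\label{t:2}
A law is supercritical if and only if it satisfies {\rm(H)}. In that case the process survives with positive probability within $(\ZZ^+)^2\times[-R,R]^{d-2}$ for some $R$.
\end{thm}

\begin{cor}\label{c:3}
Let $\mu$ have bounded support. Multiply all rates by $\sigma>0$, and keep each edge independently with probability $p$.

{\rm(i)} If the process survives at $(p_0,\sigma_0)$, then complete convergence holds whenever $p>p_0$ and $\sigma>\sigma_0$. Hence, for all but countably many $p$, it holds for every $\sigma$ except possibly the survival threshold $\sigma_c(p)$.

{\rm(ii)} If $p=1$ and the support of $\mu$ is a compact interval in $(0,\infty)$, then it holds for every $\sigma\ne\sigma_c(1)$.
\end{cor}

Part (i) with $\mu=\delta_1$ covers the contact process on percolation clusters of $\ZZ^d$. We do not prove the conjecture of \cite{YC} in full. What remains is the case of a critical law for which the process survives, if such a law exists.

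Section 2 fixes notation and lists the inequalities we use. Section 3 proves the block conditions, in two cases. Section 4 renormalizes and proves Theorem \ref{t:2}. Section 5 proves Theorem \ref{t:1} and Corollary \ref{c:3}.

Theorem \ref{t:2} is an analogue of the theorem of Grimmett and Marstrand \cite{GrM}. Their proof does not transfer directly, because an infection returns to edges whose rates have already been explored. We use their exploration only to connect distant sites with a \emph{small} probability $e^{-D}$. We then find finite regions that hold the infection for much longer than $e^D$, so that these connections can be tried many times. The regions are found by a quenched argument, which rests on self-duality, a count of pivotal points, and a sharp threshold in the time direction.

\section{Preliminaries}

Let $|\cdot|$ be the sup norm, $B_r(x)$ the ball of radius $r$, and $B_r=B_r(0)$. We use the graphical representation \cite{L}, and call its arrows and recovery points \emph{marks}. In a short time interval the edges carrying an arrow form a subcritical percolation under $\P$, so there is no explosion. The process \emph{in $W$} uses only paths that stay in $W$.

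Until the end of Section 4, fix $\mu_0$ and $\eps$ as in (H). Unless stated otherwise, the rates lie in the finite support of $\mu_0$. Positive constants $c,C$ depend only on $d,\mu_0,\eps$. Define $h$ by $e^{10h}=1+\eps/2$. At \emph{boost} $s\in[0,5h]$, arrows have rate $\varrho e^s\lambda_e$ and recoveries have rate $\varrho e^{-s}$. The time unit $\varrho$ is fixed so that an edge carries an arrow in a unit interval with probability less than $1/(4d)$. Up to a change of time, boosts $0$ and $5h$ give the processes with rates $\lambda$ and $(1+\eps/2)\lambda$.

We write $P,E$ for quenched probability and expectation, and $p^{W,s}_t(x,y)$ for the probability that $(x,0)$ is joined to $(y,t)$ in $W$ at boost $s$. Duality, the Markov property and a change of time give
\begin{equation}\label{e:basic}
p_t(x,y)=p_t(y,x),\qquad p_{t+u}(x,z)\ge p_t(x,y)p_u(y,z),\qquad
p^{W,s+\eta}_{\tau}\ge p^{W,s}_t\quad(t\le\tau\le e^\eta t).
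\end{equation}
Forbidding recoveries at the two ends and using Harris' inequality gives, for integers $i<j$,
\begin{equation}\label{e:round}
P\big(x\times[i,i+1]\text{ is joined to }y\times[j-1,j]\text{ in }W\big)\le Cp^W_{j-i}(x,y).
\end{equation}
We also use the following known results.

\medskip\noindent{\bf Disjoint occurrence.} On a finite product space, $P(A\square B)\le P(A)P(B)$ for all events \cite{R}. For increasing events, $P(\bigcup_iA_i\square B_i)\le(P\times P)(\bigcup_iA_i\times B_i)$ \cite{BK}.

\medskip\noindent{\bf Russo and Poincar\'e} \cite[Chapters 18, 19]{LP}. Let $A$ depend on a bounded space-time region, and be increasing in arrows and decreasing in recoveries. For a set $Z$ of possible marks, let $\Delta_Z(A)$ be the integral over $Z$, against the intensity, of the probability that adding the mark changes $1_A$. Let $\Delta(A)$ be the integral over all marks. Then
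\begin{equation}\label{e:russo}
\tfrac{d}{ds}P(A)=\Delta(A),\qquad E\,{\rm Var}(1_A\mid\text{marks outside }Z)\le\Delta_Z(A).
\end{equation}

\noindent{\bf Keller's inequality} \cite[Section 3.1]{K}. Let $A$ be an event in a finite product of standard probability spaces. Let $t_i$ be its conditional probability given all coordinates but the $i$th, and let $I_i=E\,{\rm Ent}(t_i)$, where Ent is the binary entropy. If $I_i\le\delta$ for all $i$, then
\begin{equation}\label{e:keller}
\textstyle\sum_iI_i\ge cP(A)(1-P(A))\log(1/\delta).
\end{equation}

\noindent{\bf Percolation.} Call $e$ \emph{open} if $\lambda_e>0$. Since $\mu_0\in\cS$, open edges have density at least $p_c$ under $\mu_0$, and density greater than $p_c$ under $\mu_\eps$. Let $\cC$ be the unique infinite open cluster. Under $\P^{\mu_\eps}$, each of the following events has probability at most $Ce^{-cn}$ (see \cite{AP} and \cite[Section 2]{GM}):
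\begin{itemize}
\item the cluster of $0$ is finite and leaves $B_n$;
\item $\cC\cap B_n=\emptyset$;
\item $0$ and $y$ are connected, but by no open path of length at most $n$, where $n\ge C|y|$.
\end{itemize}

\section{Block conditions}

Sites $x,y$ are \emph{$D$-linked in $W$} if $p^{W,0}_\tau(x,y)\ge e^{-D}$ for some $\tau\le e^D$. Given $L,D,t$, a site $x$ is \emph{long-lived} if both of the following hold:
\begin{itemize}
\item an open path joins $x$ to a site at distance $L$;
\item at boost $3h$, the process from $x$ in $B_L(x)$ is alive at time $t$ with probability at least $e^{-D}$.
\end{itemize}
This is an increasing property of the rates in $B_L(x)$.

\begin{prop}\label{p:block}
Along some sequence $L\to\infty$ there are integers $r\le L$ and numbers $D,t$ with
\begin{equation}\label{e:scales}
D\ge\log^7L,\qquad D(\log\log t)^4\le\log t\le L^C,
\end{equation}
for which the following hold under $\P^{\mu_\eps}$.

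{\rm(1)} The probability that $B_r$ contains no long-lived site is $o(r/L)$.

{\rm(2)} With probability tending to $1$, any two long-lived sites of $B_{4L}$ within distance $3r$ are $D$-linked in $B_{CL}$.
\end{prop}

The proof depends on how fast the infection spreads. For the law $\mu_0$ at boost $0$, let $\theta>0$ be the annealed survival probability, and let $\tau_r$ be the first time that $\xi^0$ reaches distance $r$. Survival implies $\tau_r<\infty$. Hence
$$
t(r):=\inf\{t\ge2:\P(\tau_r\le t)\ge\theta/2\}\quad\text{and}\quad\gamma(r):=\log(r\,t(r))
$$
are finite and nondecreasing. We distinguish two cases.

\medskip
{\bf Case 1.} For every $\delta\in(0,1)$, we have $\gamma(L)\ge\gamma(3\lfloor L^{1-\delta}\rfloor)\log^{12}L$ for infinitely many $L$.

{\bf Case 2.} For some $\delta\in(0,1)$, this inequality fails for all large $L$.
\medskip

The next two subsections supply the tools.

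\subsection{Three lemmas in a fixed environment}

Here $W$ is any finite set of sites. The first lemma finds a likely connection inside an unlikely one. Its decomposition into sausages follows Aizenman and Barsky \cite{AB}.

\begin{lemma}\label{l:link}
There is a constant $C_0$ with the following property. Let $D\ge1$, $0\le s<s+\eta\le5h$ and $K=C_0D/\eta$. Suppose that $p^{W,s}_t(x,y)\ge e^{-D}$.

{\rm(i)} If $t\ge4K$, then $p^{W,s+\eta}_u(v,v')\ge K^{-3}$ for some $v,v'\in W$ and $u\in[t/(2K),t]$.

{\rm(ii)} If $|x-y|\ge4K$, then the same bound holds for some $u\le t$ and $v,v'\in W$ with $|v-v'|\ge|x-y|/(2K)$.
\end{lemma}

\pf Discretize time with mesh $\delta=t/n$. Each vertex of $W\times\{0,\dots,n\}$ is closed with probability $\delta\varrho e^{-s}$. A bond $f$ from $(v,j)$ to $(v',j+1)$ is open with probability $\pi(f)$. This is $1$ if $v'=v$, and $\delta\varrho e^s\lambda_{vv'}$ if $v'$ is a neighbor of $v$ (a \emph{diagonal}). As $n\to\infty$, connection probabilities converge to those of the contact process, uniformly in the boost and in times up to $t$. By compactness it suffices to argue in this model for large $n$.

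Let $G$ be the event that $(x,0)$ is joined to $(y,n)$. Choose a boost in $[s,s+\eta]$ at which the derivative of $\log P(G)$ is at most $2D/\eta$. On $G$, call a vertex \emph{cut} if all the connecting paths contain it. Put
$$
\omega(z)=\delta+\#\{\text{open diagonals at }z\},\qquad N=\sum_{z\text{ cut}}\omega(z).
$$
By Russo's formula, $\delta\cdot\#\{\text{cut vertices}\}$ and $\#\{\text{pivotal diagonals}\}$ have conditional expectation at most $CD/\eta$ given $G$. Closing a nonpivotal open diagonal at a cut vertex $z$ preserves $G$ and leaves $z$ cut. So such a diagonal is present with probability at most $C\delta P(G,\,z\text{ cut})$. It follows that $E(N\mid G)\le CD/\eta$. For large $C_0$, therefore, $P(N\le K\mid G)\ge3/4$.

A \emph{sausage} is a pair $z,z'$ of consecutive cut vertices at least two time steps apart. By Menger's theorem they are joined by two internally disjoint open paths. Call the sausage \emph{weak} if these can be chosen so that the connection probability between the first and last interior vertices of the second path is less than $K^{-3}$.

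Suppose that $N\le K$ and that $z,z'$ is weak. Let $f_i,f_i'$ be the first and last bonds of the $i$th path. Let $A(z,z',f_1,f_1')$ be the event that
\begin{itemize}
\item $G$ occurs, $z$ and $z'$ are cut, and $f_1,f_1'$ are open;
\item the cut vertices before $z$ have total weight at most $K$, as do those after $z'$.
\end{itemize}
This event holds whatever the states of the bonds and interior vertices of the second path. So it occurs disjointly from the existence of that path, which has probability at most $\pi(f_2)\pi(f_2')K^{-3}$. For bonds leaving $z$ we have
$$\sum_{f_1\text{ open}}\ \sum_{f_2\ne f_1}\pi(f_2)\le C\omega(z),$$
and likewise for bonds entering $z'$. In any configuration, the cut vertices preceded by weight at most $K$ have total weight at most $K+C$. The same is true of those followed by weight at most $K$. Reimer's inequality, summed over all choices, now gives
$$
P(G,\ N\le K,\ \text{some sausage is weak})\le CK^{-3}(K+C)^2P(G)\le P(G)/4 .
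$$

Thus some configuration in $G$ has $N\le K$ and no weak sausage. In it, at most $K$ of the steps between consecutive cut vertices are sausages or diagonals. The single-bond steps last at most $K$ in total. In case (i), some sausage lasts at least $t/K-1$. In case (ii), some sausage has displacement at least $|x-y|/K$. The first and last interior vertices of its second path give the result.\qed

Fix $w\in W$ and an integer $\ell\ge1$. A path from $(w,i)$ to $(w,j)$, with $i,j$ integers, is \emph{regular} if the successive integer times at which it is at $w$ differ by at most $2\ell$. For an integer $T$, extend the marks in $W\times[0,T]$ periodically. Let $G_T$ be the event that, for some $i$, a regular path joins $(w,i)$ to $(w,i+T)$.

As in \cite{FK}, symmetry gives this event a sharp threshold. See \cite{vdB} for an earlier use of sharp thresholds for the contact process.

\begin{lemma}\label{l:sharp}
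Let $Q\ge\max(2,\log(|W|T))$ and $f(s)=P(G_T)$. Wherever $f(1-f)\ge1/T$,
$$\frac d{ds}\log\frac f{1-f}\ge\frac{c\log T}{\log Q}.$$
\end{lemma}

\pf A \emph{cell} consists of the recoveries at one site, or the arrows on one open edge, during a unit interval $[j,j+1]$. Take the cells as coordinates in (\ref{e:keller}), and write $\Delta=\Delta(G_T)$. By (\ref{e:russo}), $\sum_iE\,t_i(1-t_i)\le\Delta$ and $\Delta\ge1/T$. We claim that
\begin{equation}\label{e:fiber}
\textstyle\sum_iP(0<t_i<1)\le CQ\Delta .
\end{equation}

Fix a cell $i$, and let $Z$ be the set of its one or two sites. Its \emph{star} consists of the marks in the same time interval that touch $Z$. Let $F$ be the event that $G_T$ fails when paths may not visit $Z$ in this interval. Then $F$ depends only on marks outside the star, and $t_i<1$ implies $F$. With probability at least $c$, the star has no arrow and has a recovery at each site of $Z$. If this happens on $F$, then $G_T$ fails. Hence (\ref{e:russo}) gives
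$$P(G_T\cap F)\le C\Delta_{\rm star}(G_T).$$
Let $F'$ be the event that $F$ holds, and that $G_T$ holds once the recoveries in the star are erased. It is independent of those recoveries, so $P(F')\le CP(G_T\cap F)$. For a site cell, $0<t_i<1$ implies $F'$.

For an edge cell, consider the sites connected to $Z$ by edges that carry an arrow in the interval. Let $k$ be the number of marks of this cluster in the interval, not counting cell $i$. By the choice of $\varrho$, $P(k>n)\le Ce^{-cn}$. Condition on everything outside cell $i$ except the times of these $k$ marks, and condition also on their order. The event $G_T$ depends only on the connections between consecutive integer times. So this conditioning decides whether $0<t_i<1$.

If $0<t_i<1$, choose a path realizing $G_T$ for some content of the cell. Once the recoveries in the star are erased, the path can stay in $Z$ from its first to its last visit there in the interval. To do so it needs at most one arrow of cell $i$, in a specified direction and in a specified one of the $k+1$ spacings. Each spacing has conditional mean $1/(k+1)$. So $F'$ has conditional probability at least $c/(k+1)$. Thus, for both kinds of cell and all $n\ge1$,
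$$P(0<t_i<1)\le Cn\Delta_{\rm star}(G_T)+Ce^{-cn}.$$
Take $n$ to be a large multiple of $Q$ and sum over the cells. This proves (\ref{e:fiber}).

For $0<t<1$ we have ${\rm Ent}(t)\le Ct(1-t)\log Q+C/Q$. Therefore $I:=\sum_iI_i\le C\Delta\log Q$. Rotation of the time circle gives $I_i\le I/T$. Either $I\ge\sqrt T$, or (\ref{e:keller}) applies with $\delta=T^{-1/2}$. In both cases $I\ge cf(1-f)\log T$.\qed

Let $g,M$ be positive integers. A set $S\subseteq W$ is \emph{full for $w$} if, with probability at least $1-1/M$, the process from $S$ in $W$ visits $w$ during each interval $[jg,(j+1)g]$, $0\le j<M$. We call $w$ a \emph{$(g,M,\beta)$-reservoir in $W$} if the process from $w$ in $W$ satisfies
$$
P(w\in\xi^w_\tau)\ge\beta\quad\text{and}\quad P(\xi^w_\tau\text{ is full for }w)\ge\beta\qquad\text{for all }\tau\in[g,3g].
$$
Fullness is increasing in $S$. Both notions are preserved when the boost increases.

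\begin{lemma}\label{l:res}
Let $Q$ be large and $s\le4h$. Suppose that $\log|W|\le Q$, $\log u\le Q$ and $p^{W,s}_u(w,w)\ge1/Q$. If
$$
(\log Q)^2\le\log M\le\frac{\log u}{(\log Q)^3}\quad\text{and}\quad uM^2\le g\le uM^3,
$$
then $w$ is a $(g,M,Q^{-C})$-reservoir in $W$ at boost $s+h$.
\end{lemma}

\pf By (\ref{e:basic}), at boost $s+h/4$ there is an integer $\ell\in[u,Cu]$ with $p_\tau(w,w)\ge Q^{-C}$ for all $\tau\in[\ell,2\ell]$. Define regular paths with this $\ell$. For integer $\tau$, let $q(\tau)$ be the probability of a regular path from $(w,0)$ to $(w,\tau)$. By concatenation, $q(\tau)$ and $p_\tau(w,w)$ are at least $\beta:=Q^{-C}$ on $[\ell,8\ell]$. We claim that
\begin{equation}\label{e:q}
q(\tau)\ge\beta^2P(G_T)\qquad(8\ell\le\tau\le T).
\end{equation}
Indeed, on $G_T$ a regular path joins $w\times[\ell,3\ell]$ to $w\times[\tau-3\ell,\tau-\ell]$. The latest starting time of such a path is determined by the marks after it. So that starting point is reached regularly from $(w,0)$ with conditional probability at least $\beta$. The Markov property at the earliest arrival time then gives (\ref{e:q}).

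In particular $P(G_{8\ell})\ge\beta$, and $P(G_{2T})\ge q(T)^2\ge\beta^4P(G_T)^2$. By Lemma \ref{l:sharp}, an extra boost of $C(\log Q)^2/\log u$ raises such a probability from $\beta^4/4$ to $1/2$. Double $T$ in this way until $T\ge uM^5$. This takes at most $C\log M$ steps, and so costs a boost of at most $C/\log Q\le h/4$. After a further boost of $h/4$, the same lemma gives $P(G_T)\ge1-M^{-2}$.

Let $A_\tau$ be the event that a regular path joins $(w,0)$ to $w\times[\tau-2\ell,\tau]$. Let $B$ be the event that a regular path joins $w\times[0,2\ell]$ to $w\times[T-2\ell,T]$. From boost $s+3h/4$ on, $P(A_T)\ge\beta^2/2$ and $P(B)\ge1-M^{-2}$.

Take an interval $[a,a+5\ell]\subseteq[0,g]$ with $a$ an integer. Let $i$ be the first integer in $[a,a+2\ell]$ such that $(w,i)$ is reached regularly from $(w,0)$. Let $j$ be the last integer in $[a+3\ell,a+5\ell]$ such that $(w,j)$ is joined regularly to $w\times[T-2\ell,T]$. Both exist on $A_g\cap B$. The event that they take given values depends only on the marks outside $[i,j]$. Given those marks, $A_T$ then has probability at least $\beta$. Apply (\ref{e:russo}), and sum over the values of $i,j$ and over disjoint intervals:
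$$
\Delta(A_T)\ge\beta\lfloor g/(5\ell)\rfloor\,P\big((A_g\cap B)\setminus A_T\big).
$$
At some boost in $[s+3h/4,s+h]$ we have $\Delta(A_T)\le4/h$. At that boost, $P(A_g\setminus A_T)\le C/(\beta M^2)$.

Let $\tau\in[g,3g]$, so that $A_T\subseteq A_\tau\subseteq A_g$. If $\xi^w_\tau$ is not full, then $A_T$ fails with conditional probability at least $1/M$. Hence
$$
P(\xi^w_\tau\text{ is full})\ge P(A_\tau)-MP(A_\tau\setminus A_T)\ge\beta^2/4 .
$$
Finally, (\ref{e:q}) gives $p_\tau(w,w)\ge\beta^3/2$.\qed

\subsection{Linking distant sites}

\begin{lemma}\label{l:pairs}
With $\P^{\mu_\eps}$-probability tending to $1$ as $L\to\infty$, any distinct $x,y\in\cC\cap B_{4L}$ are $\gamma(r)\log^7L$-linked in $B_{Cr+\log^5L}(x)$, where $r=|x-y|$.
\end{lemma}

\pf Fix $x,y$. Put $W=B_{2dr}(y)$ and $D_0=C\gamma(r)$, with $C$ large. Starting from $R=\{x\}$, we enlarge a set $R\subseteq W$ in rounds. We reveal only the rates of edges with both ends in the current set.

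Let $x'\in R$ be closest to $y$ in the Euclidean norm. Stop if $|x'-y|<d$. Otherwise put $z=y-x'$ and $\rho=\lfloor|z|/d\rfloor\le r$, and choose $i$ with $|z_i|=|z|$. Let
$$F=\{x'+v:\ |v|=|v_i|=\rho,\ v_jz_j\ge0\text{ for all }j\}.$$
For these $v$ we have $\|z-v\|_2^2\le\|z\|_2^2-\rho|z|\le(1-c)\|z\|_2^2$. In particular $F\cap R=\emptyset$.

Let $\partial R$ be the set of sites of $W\setminus R$ adjacent to $R$. Let $H$ be the event that a path in $(W\setminus R)\times[0,t(r)]$ joins $\partial R$ to $F$. In an unconditioned environment, symmetry shows that $(x',0)$ is joined to $F$ in $B_\rho(x')$ by time $t(r)$ with annealed probability at least $c$. The part of such a path after its last visit to $R$ realizes $H$. The event $H$ involves only unrevealed rates. So, given the past, $\P_\lambda(H)\ge c$ with probability at least $c$.

Now start from $R'=R\cup\partial R$. Whenever a site of $R'$ is $D_0$-linked in $R'$ to a site of $\partial R$, add its neighbors in $W$ to $R'$. Continue until nothing changes. If the final $R'$ misses $F$, then every path realizing $H$ leaves $R'$. It does so from a site that is not linked in this way. By (\ref{e:round}),
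$$\P_\lambda(H)\le C|W|^2t(r)^2e^{-D_0}<c.$$
Thus $R'$ meets $F$ with conditional probability at least $c$. Replace $R$ by $R'$, which ends the round.

We stop after at most $C\log L$ rounds in which $F$ is met. So we stop within $\log^2L$ rounds, except with probability $e^{-c\log^2L}$. In that event $x$ is joined to $y$ by at most $C\log^2L$ steps. Each step is either a $D_0$-link in $W$ or a lattice step, possibly across a closed edge. With probability tending to $1$, this holds for all pairs in $B_{4L}$.

We may also assume that finite clusters meeting $B_{CL}$ have diameter at most $\log^2L$. Likewise we may assume that sites $v,v'\in\cC\cap B_{CL}$ are joined by an open path of length at most $C(|v-v'|+\log^2L)$. Linked sites lie in the same open cluster. So, for $x,y\in\cC$, two successive points of the chain that lie in $\cC$ are either $D_0$-linked or joined by an open path of length $n\le C\log^4L$. Such a path is crossed in time $n$ with probability at least $e^{-Cn}$. Concatenating the pieces proves the lemma.\qed

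In both cases we take $D=\gamma(3r)\log^7L$. With probability tending to $1$, all long-lived sites of $B_{4L}$ lie in $\cC$. So Lemma \ref{l:pairs} gives assertion (2) of Proposition \ref{p:block}. It remains to choose $r,t$ so that (\ref{e:scales}) and assertion (1) hold.

\subsection{Proof of Case 1}

Let $\delta$ be small, as specified below. Take $L$ as in Case 1, $r=\lfloor L^{1-\delta}\rfloor$ and $t=t(L)/2$. Under $\mu_0$, the event that $\xi^0$ survives and $\tau_L>t$ has annealed probability at least $\theta/2$. So $0$ is long-lived with probability at least $\theta/4$. The process in $B_L$ dies in each unit of time with probability at least $e^{-CL^d}$, so $\log t\le CL^d$. Also $\log t\ge\gamma(L)/2\ge\frac12D\log^5L$. This proves (\ref{e:scales}).

Let $A_j$ be the event that $B_j$ contains a long-lived site. For $q\in[0,\eps]$ put $f_j(q)=\P^{\mu_q}(A_j)\ge\theta/4$, where $\mu_q=(1-q)\mu_0+q\delta_b$. We may assume that $f_r(\eps)<1$. Let $J_e$ be the probability that $A_j$ holds when $\lambda_e$ takes its largest value and fails when it takes its smallest. Russo's formula gives $f_j'\ge c\sum_eJ_e$. To bound this sum we use a translation argument from \cite{DKT}.

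Let $n=\lfloor\sqrt r\rfloor$. For each $q$, at least half of the integers $j\in[r/2,r]$ satisfy $f_{j+n}-f_{j-n}\le Cr^{-1/2}$. Fix such a $j$. A translate of $A_j$ by a vector $z$ with $|z|\le n$ lies between $A_{j-n}$ and $A_{j+n}$. The masses of the atoms of $\mu_q$ are bounded below, so $|J_{e+z}-J_e|\le Cr^{-1/2}$. If some $J_e$ exceeds $r^{-1/4}$, it follows that $\sum_eJ_e\ge cr^{1/4}$. Otherwise (\ref{e:keller}) applies, since $I_e\le J_e$. In both cases
$$f_j'\ge cf_j(1-f_j)\log r.$$

Average $\log(f_j/(1-f_j))$ over $j\in[r/2,r]$, and integrate its derivative in $q$. This gives $1-f_r(\eps)\le Cr^{-\alpha}$, where $\alpha>0$ depends only on $d,\mu_0,\eps$. Choosing $\delta<\alpha(1-\delta)$ proves (1).\qed

\subsection{Proof of Case 2}

Iterating the hypothesis gives $\log\gamma(L)=O((\log\log L)^2)$. Take $r=L$ and $t=\exp(D^3)$. Then $\log D=O((\log\log L)^2)$, and (\ref{e:scales}) holds for large $L$.

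Let $W=\cC\cap B_{L/2}$. By Lemma \ref{l:pairs}, with probability tending to $1$, two sites at distance $\lfloor\sqrt L\rfloor$ are $D$-linked in $W$. We fix such an environment and show that $W$ contains a long-lived site. This will prove (1).

\medskip\noindent{\bf Step 1: a likely connection with no fast part.} Put $\kappa=(\log D)^{-4}$ and $I=\lceil(\log D)^5\rceil$. For $0\le i\le I$ let
$$
r_i=\lfloor\sqrt L\rfloor D^{-8i}\ge L^{1/3},\qquad u_i=\exp(D(1-\kappa)^i),\qquad s_i=ih/I .
$$
Call $i$ \emph{feasible} if $p^{W,s_i}_\tau(x,y)\ge e^{-D^2}$ for some $\tau\le u_i$ and some $x,y$ with $|x-y|\ge r_i$. Counting paths gives $p_\tau(x,y)\le e^{-|x-y|}$ for $\tau\le c|x-y|$. So feasibility forces $u_i\ge cL^{1/3}$. Thus $0$ is feasible and $I$ is not.

Fix a feasible $i$ such that $i+1$ is not feasible. By Lemma \ref{l:link}(ii), there are $v,v'\in W$ and $u\le u_i$ with
\begin{equation}\label{e:hub}
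p^{W,s_{i+1}}_u(v,v')\ge D^{-9},\qquad|v-v'|\ge D^5r_{i+1}/2 .
\end{equation}

\noindent{\bf Step 2: reservoirs in many annuli.} Let $m=\lceil D^4\rceil$. For $1\le j\le m$ let
$$W_j=\{w\in W:\ 2(j-1)r_{i+1}<|w-v|\le2jr_{i+1}\}.$$
Let $U_j$ be the set of $w\in W_j$ such that $p^{W_j,2h}_\tau(w,w)\ge D^{-18}$ for some $\tau\in[u_{i+1}/D^4,u_{i+1}]$. Put
$$
M=\big\lceil\exp\big((\log D)^{-7/2}\log u_i\big)\big\rceil,\qquad g=\lceil u_iM^2\rceil .
$$
For large $L$, the number $M$ exceeds any fixed power of $D$, and it exceeds $2D^4u_i/u_{i+1}$. Apply Lemma \ref{l:res} with $Q=D^{18}$. At boost $3h$, every $w\in U_j$ is a $(g,M,\beta)$-reservoir in $W_j$, with $\beta=D^{-C}$.

Let $n=\lfloor u_{i+1}/2\rfloor$. We have $p^{W_j\setminus U_j,s_{i+1}}_n(x,y)<e^{-D^2}$ for all $x,y$. Otherwise Lemma \ref{l:link}(i) and the bound $p_{2\tau}(w,w)\ge p_\tau(w,w')^2$ would put a site of $W_j\setminus U_j$ in $U_j$.

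A path from $(v,0)$ to $(v',u)$ that avoids $U_j$ must cross $W_j$. It therefore either moves a distance $r_{i+1}$ within time $u_{i+1}-2$, or stays in $W_j\setminus U_j$ for $n$ consecutive unit intervals. Recall that $i+1$ is not feasible. By (\ref{e:round}), at boost $s_{i+1}$ such a path exists with probability at most $C|W|^2u_i^2e^{-D^2}\le D^{-9}/2$.

Combine this with (\ref{e:hub}), and return from $v'$ to $v$. With probability at least $D^{-19}$, a path from $(v,0)$ to $(v,2u)$ passes through $U_j$. This remains true at boost $3h$, which we use from now on.

Let $X$ be the set of sites visited up to time $2u$ by the process from $v$ in $W$. Put $\phi(A)=P(X\cap A\ne\emptyset)$. The parts of a path before and after a visit to $U_j$ occur disjointly. Apply the inequality of \cite{BK} in the discretization of Lemma \ref{l:link}, and reverse time in the second part. For an independent copy $X'$ of $X$, this gives
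\begin{equation}\label{e:meet}
P(X\cap X'\cap U_j\ne\emptyset)\ge D^{-19}.
\end{equation}

\noindent{\bf Step 3: each annulus stores the infection.} For $S\subseteq W_j$, let $A(S)$ be the set of $w\in U_j$ for which $S$ is full in $W_j$. Put $\beta_1=\beta D^{-19}/2$. Say that $W_j$ is \emph{charged} when its infected set $S$ satisfies $\phi(A(S))\ge\beta_1$.

Start the process from $v$, condition on $X'$, and stop at the first visit to $X'\cap U_j$. Since $2u\le g$, the reservoir property and (\ref{e:meet}) give $E\phi(A(\xi^v_{2g}\cap W_j))\ge2\beta_1$. Hence
\begin{equation}\label{e:write}
P(W_j\text{ is charged at time }2g)\ge\beta_1 .
\end{equation}

For the return to $v$, put $\psi(S)=P(v\in\xi^S_{3g})$, for the process in $W$. Let $A'\subseteq U_j$, and suppose that $\xi^S$ visits each $w\in A'$ during $[0,g]$ with probability at least $1/2$. Then $P(w\in\xi^S_\tau)\ge\beta/2$ for all $w\in A'$ and $\tau\in[2g,3g]$. Run the dual process from $(v,3g)$ until it first meets $A'$. The marks before that time are untouched, so
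\begin{equation}\label{e:read}
\psi(S)\ge\beta\phi(A')/2 .
\end{equation}

Now run the process in $W_j$ from a charged set $S$. Let $S_k$ be its state at time $kg$, and put $\beta_2=\beta\beta_1/4$. Say that the charge \emph{holds} if $\psi(S_k)\ge\beta_2$ for all $0\le k<M$. We claim that
\begin{equation}\label{e:hold}
P(\text{the charge holds})\ge1-4/M .
\end{equation}

For $w\in A=A(S)$, consider the conditional probability, given the past, that $w$ is missed in one of the $M$ intervals. This is a martingale that starts at most at $1/M$. Let $A'$ be the set of $w$ for which it always stays below $1/2$. Then $P(w\notin A')\le2/M$. Order $A$, and let $\pi(w)$ be the probability that $w$ is the first element of $X\cap A$. Then $\pi(A)=\phi(A)$ and $\pi(A')\le\phi(A')$. By Markov's inequality, $\pi(A')\ge\pi(A)/2$ with probability at least $1-4/M$. Applying (\ref{e:read}) to each $S_k$ proves (\ref{e:hold}).

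\medskip\noindent{\bf Step 4: the annuli recharge one another.} Start from $v$ in $W$. Divide the times $2g,3g,\dots$ into consecutive \emph{epochs} of $\lfloor M/2\rfloor$ times each. An epoch is \emph{good} if $\psi(\xi_{kg})\ge\beta_2$ at each of its times. By (\ref{e:write}) and (\ref{e:hold}), the first epoch is good with probability at least $\beta_1/2$.

If $\psi(\xi_{kg})\ge\beta_2$, then $W_j$ is charged at time $(k+5)g$ with conditional probability at least $\beta_1\beta_2$. So the probability that an epoch is good, but some annulus is never charged in it, is at most $m(1-\beta_1\beta_2)^{M/20}$.

Next consider the first charge of each annulus in the epoch. If any one of these holds, then the next epoch is good. Let $Z_j(k)=4/M$ before $W_j$ is charged. Afterwards, let $Z_j(k)$ be the conditional probability at time $kg$ that this charge fails. Marks inside different annuli are independent, and by (\ref{e:hold}) charging cannot increase $Z_j$. Hence $\prod_jZ_j(k)$ is a supermartingale. So all $m$ annuli are charged and fail with probability at most $(4/M)^m$.

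Thus the probability that a given epoch is good and the next is not is at most
$$m(1-\beta_1\beta_2)^{M/20}+(4/M)^m\le e^{-m}.$$
The first $\lceil\exp(D^3)\rceil$ epochs are therefore all good with probability at least $\beta_1/4\ge e^{-D}$. Since $v\in\cC$ and $W\subseteq B_L(v)$, the site $v$ is long-lived. This completes the proof of Proposition \ref{p:block}.\qed

\section{Dynamic renormalization}

Take $L,r,D,t$ from Proposition \ref{p:block}, with $L$ large. We now put
$$M=2\lceil e^{10D}\rceil,\qquad g=\lceil2tM^2\rceil,\qquad T=gM/2 .$$
Unless another boost is named, we work at boost $5h$.

\begin{lemma}\label{l:anchor}
Every long-lived site $x$ has a $(g,M,e^{-D})$-reservoir $w(x)$ in $B_L(x)$, which the process from $x$ in $B_L(x)$ visits by time $t$ with probability at least $e^{-3D}$.
\end{lemma}

\pf Let $W$ be the set of sites with the stated visiting probability at boost $3h$. Since $|B_L|\le e^D$, the process leaves $W$ by time $t$ with probability at most $e^{-2D}$. So $p^{W,3h}_t(x,y)\ge e^{-3D}$ for some $y$. Lemma \ref{l:link}(i) and (\ref{e:basic}) give $w\in W$ and $u\in[t/D^2,2t]$ with $p^{W,4h}_u(w,w)\ge D^{-12}$. By (\ref{e:scales}), Lemma \ref{l:res} applies in $B_L(x)$ with $Q=(\log t)^{12}$.\qed

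Choose $w(x)$ as a function of the rates in $B_L(x)$. A set $S$ is \emph{lit at $x$} if, with probability at least $1-M^{-1/2}$, the process from $S\cap B_L(x)$ in $B_L(x)$ visits $w(x)$ during each interval $[jg,(j+1)g]\subseteq[0,T]$.

\begin{lemma}\label{l:step}
Let $x,x'\in B_{4L}$ be long-lived, and either equal or $D$-linked in $B_{CL}$. If the process in $B_{CL}$ is lit at $x$ at time $0$, then it is lit at $x'$ at time $T$ with probability at least $1-3M^{-1/2}$.
\end{lemma}

\pf By Lemma \ref{l:anchor}, $p_{2g}(w(x),x)=p_{2g}(x,w(x))\ge e^{-4D}$. From a visit to $w(x)$, the infection can pass to $x$, then to $x'$, then to $w(x')$, and then become full for $w(x')$ at a multiple of $g$. This takes time at most $6g$, and has probability at least $e^{-9D}$.

Except with probability $M^{-1/2}$, the visits to $w(x)$ allow $M/20$ successive attempts before time $T$. The probability that so many attempts are made and all fail is at most $(1-e^{-9D})^{M/20}\le M^{-1/2}$. Finally, suppose that the process is full for $w(x')$ at a time $kg\le T$. By Markov's inequality, it is lit at $x'$ at time $T$ with conditional probability at least $1-M^{-1/2}$.\qed

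The next lemma is the Lipschitz percolation argument of \cite{DDGHS}. We use it once for the environment and once for the dynamics.

\begin{lemma}\label{l:lip}
Suppose that any $n$ given sites of $(\ZZ^+)^2$ are all closed with probability at most $\eta^n$, where $\eta\le1/36$. Then almost surely there is a $1$-Lipschitz function $F:\ZZ^+\to\ZZ^+$ such that every $(j,F(j))$ is open. Moreover, for each $j$ the probability that $F(j)>0$ is at most $6\sqrt\eta$.
\end{lemma}

\pf Consider walks that start at height $-1$ and stay in the columns $j\ge0$. They may step up onto a closed site, or diagonally down onto any site. Let $F(j)-1$ be the greatest height reached in column $j$. A self-avoiding walk of $n$ steps that ends at a nonnegative height contains at least $n/2$ closed sites. At most $3^n$ walks of $n$ steps end in a given column. Summing $(3\sqrt\eta)^n$ shows that $F$ is finite, and gives the bound. The other two properties follow from the allowed steps.\qed

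\begin{prop}\label{p:slab}
Assume {\rm(H)}, and let $\zeta>0$. There are an integer $R$ and a neighborhood of $\mu$ such that, for each law in this neighborhood, the environment satisfies the following with probability at least $1-\zeta$. The process in $\Sigma_R=[-R,\infty)^2\times[-R,R]^{d-2}$ has
$$\P_\lambda(\xi^{B_R}_\tau\cap B_R\ne\emptyset)\ge1-\zeta\qquad\text{for all }\tau\ge0.$$
\end{prop}

\pf First take the law $\mu_\eps$ at boost $5h$. Let $R=CL$, and regard $\ZZ^2$ as a subset of $\ZZ^d$. Let $x(z)$ be the first long-lived site of $B_r(Lz)$, if there is one. Call $z\in\ZZ^2$ \emph{good} if
\begin{itemize}
\item $x(z')$ exists for the nine points $z'\in\ZZ^2$ with $|z'-z|\le1$;
\item from any set lit at $x(z)$, the process in $B_R(Lz)$ is lit at all nine $x(z')$ at time $LT$, with probability at least $1-1/L$.
\end{itemize}
Goodness depends only on the rates in $B_R(Lz)$.

Join $Lz$ to $Lz'$ by $\lceil L/r\rceil$ steps of length at most $r$. By Proposition \ref{p:block}, with probability tending to $1$, each of the corresponding balls of radius $r$ contains a long-lived site, and consecutive ones are $D$-linked. Apply Lemma \ref{l:step} exactly $L$ times, repeating a site if necessary. Since $27LM^{-1/2}\le1/L$, the point $z$ is good with probability tending to $1$.

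Goodness has a bounded range of dependence, so Lemma \ref{l:lip} applies. It gives a path $z_i=(i,F(i))$ of good points, and $z_0=0$ with probability tending to $1$. Fix such an environment, and start from $B_R$, which is lit at $x(0)$.

Declare $(k,i)$ closed if the process is lit at $x(z_i)$ at time $kLT$, but its continuation in $B_R(Lz_i)$ fails to be lit at all nine sites at time $(k+1)LT$. Given the past, these events have probability at most $1/L$, and their range of dependence in $i$ is bounded. So Lemma \ref{l:lip} applies with $\eta=L^{-c}$, and gives a function $F^*$.

If $F^*(0)=0$, then by induction the process is lit at $x(z_{F^*(k)})$ at time $kLT$, for every $k$. If also $F^*(k)=0$, then it meets $B_R$ throughout $[kLT,(k+1)LT]$. For large $L$, this has probability at least $1-\zeta$, uniformly in $k$.

Finally, fix $L$. By (H), rates $\lambda'$ with a law close to $\mu$ can be coupled with rates $\lambda$ of law $\mu_\eps$, independently over edges, so that $\lambda'_e\ge(1+\eps/2)\lambda_e$ with probability as close to $1$ as we wish. Add to the definition of goodness that this holds throughout $B_R(Lz)$. The same argument, followed by monotonicity and a change of time, proves the proposition.\qed

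\noindent{\bf Proof of Theorem \ref{t:2}.} By Proposition \ref{p:slab}, (H) implies supercriticality and survival in the slab.

Conversely, let $\mu$ be supercritical, and let $X$ have law $\mu$. Let $\mu'$ be the law of $\min(X,n)/(1+1/n)$ rounded down to a multiple of $1/n$. Let $b$ be its largest support point, and choose $0<\eps<\min(1/n,\mu'(\{b\}))$. Then $\mu_0=(\mu'-\eps\delta_b)/(1-\eps)$ converges weakly to $\mu$ as $n\to\infty$. So $\mu_0\in\cS$ for large $n$, and (H) holds.\qed

\section{The complete convergence theorem}

We return to the original time scale and to the law $\mu$. Assume (H), and let $\cC$ be the infinite cluster of positive rates. We follow the criterion of \cite[Part I, Theorem 1.12]{L}, adapted to allow closed edges. We show that the next two assertions hold for almost every $\lambda$.

\medskip
(a) For every $x$ and every finite $F\subset\cC$, almost surely on the survival of $\xi^x$, there is a time $t$ with $F\subseteq\xi^x_t$.

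(b) For every $\zeta>0$ there is a finite $F\subset\cC$ with $\liminf_{t\to\infty}\P_\lambda(\xi^F_t\cap F\ne\emptyset)\ge1-\zeta$.

\subsection{Proof of (a)}

Call a process \emph{recurrent} if it infects some fixed site at arbitrarily large times. By Proposition \ref{p:slab}, the process in $\Sigma_R$ from some site of $B_R$ is recurrent with positive annealed probability. That site can be reached from $(-R,0,\dots,0)$ at time $1$ in $B_R$. Use the Markov property, and Harris' inequality for the environment. It follows that the process in a half space, started from a boundary site, is recurrent with annealed probability $c_0>0$.

Let $\mathcal F_n$ be generated by the recoveries in $B_{n-1}(x)$, and by the rates and arrows on edges that meet $B_{n-1}(x)$. If $\xi^x$ survives, then it reaches distance $n$ from $x$. The first time and place at which it does so are $\mathcal F_n$-measurable. That place lies on the boundary of a half space whose rates and marks are independent of $\mathcal F_n$. Hence, on survival,
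$$\P(\xi^x\text{ is recurrent}\mid\mathcal F_n)\ge c_0\qquad\text{for all }n.$$
By L\'evy's zero-one law, survival almost surely implies recurrence.

A site that is infected at arbitrarily large times lies in $\cC$. Each visit to it gives a fixed positive quenched probability of infecting all of $F$ one time unit later. This proves (a).\qed

\subsection{Proof of (b)}

Fix $\zeta$, and apply Proposition \ref{p:slab} with $\zeta'\downarrow0$. Almost surely there is an $R$ with $\inf_t\P_\lambda(\xi^{B_R}_t\cap B_R\ne\emptyset)\ge1-\zeta$. The infection dies out in the finite clusters that meet $B_R$. So we may take $F=B_R\cap\cC$.\qed

\subsection{Conclusion}

\noindent{\bf Proof of Theorem \ref{t:1}.} Write $\rho(A)=\P_\lambda(\xi^A\text{ survives})$. By duality, it suffices to show that for all finite $B$,
\begin{equation}\label{e:cc}
\P_\lambda(\xi^A_t\cap B\ne\emptyset)\to\rho(A)\rho(B).
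\end{equation}
If $\mu\notin\cS$, then the left side is at most $\P_\lambda(\xi^B_t\ne\emptyset)$, which tends to $0$. Otherwise $\mu$ is supercritical, so (H), (a) and (b) hold.

For the lower bound, take $F$ from (b) and fix $n$. Stop $\xi^A$, and the dual process from $B\times\{t\}$, when each first contains $F$. For $t>2n$, the events that they stop within time $n$ are independent. On both events, the marks between the two stopping times join $F$ to $F$ with conditional probability at least $1-2\zeta$, once $t$ is large. Let $t\to\infty$, then $n\to\infty$, then $\zeta\to0$. By (a), the lower limit in (\ref{e:cc}) is at least $\rho(A)\rho(B)$.

For the upper bound, suppose that $\xi^A$ infects a site $y$ at arbitrarily large times. Then $y\in\cC$, so $\rho(\{y\})>0$. By L\'evy's zero-one law, $\xi^A$ then survives almost surely. Therefore $\limsup_t\P_\lambda(\xi^A_t\cap B'\ne\emptyset)\le\rho(A)$ for every finite $B'$. Conditioning on the first $n$ time units of the dual process, we get
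$$\limsup_{t\to\infty}\P_\lambda(\xi^A_t\cap B\ne\emptyset)\le\rho(A)\,\P_\lambda(\xi^B_n\ne\emptyset).$$
Letting $n\to\infty$ proves (\ref{e:cc}).\qed

\noindent{\bf Proof of Corollary \ref{c:3}.} We check (H). Let $X$ have law $\mu$ and essential supremum $x^*$. Suppose that the process survives at $(p_0,\sigma_0)$, with $\sigma_0<\sigma$. Choose $\eta>0$ with $(1+\eta)^3\sigma_0\le\sigma$. Round the positive values of $X$ up to the grid $\{x^*(1+\eta)^{-k}:0\le k\le k_0\}$. Multiply the result by $\sigma_0$ and dilute with $p_0$. This gives a finitely supported $\mu_0\in\cS$. The probability $\eta'$ that rounding increases $X$ by more than the factor $1+\eta$ tends to $0$ as $k_0\to\infty$. Let $\eps\le\eta$.

(i) For $0<y\le(1+\eps)\sigma_0x^*$, the law to be dominated in (H) gives $[y,\infty)$ mass at most $\eps+\eta'+p_0P(\sigma X\ge y)$. For these $y$,
$$P(\sigma X\ge y)\ge P(X\ge x^*/(1+\eta))>0.$$
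So the mass is at most $pP(\sigma X\ge y)$ when $\eps$ and $\eta'$ are small, and (H) holds. The second assertion holds at every continuity point of the monotone function $\sigma_c$.

(ii) Here $p_0=p=1$, and $\eta'=0$ for large $k_0$. The quantile function $q$ of $\mu$ is continuous and positive on $[0,1]$. For small $\eps$, we therefore have $q(\min(1,a/(1-\eps)))\le(1+\eta)q(a)$ for all $a\in[0,1]$. This gives the domination in (H).\qed

\begin{thebibliography}{99}
\bibitem{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{AP} P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996), 1036--1048.
\bibitem{vdB} J. van den Berg, Sharpness of the percolation transition in the two-dimensional contact process, \emph{Ann. Appl. Probab.} 21 (2011), 374--395.
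\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.
\bibitem{BG} C. Bezuidenhout and G. Grimmett, The critical contact process dies out, \emph{Ann. Probab.} 18 (1990), 1462--1482.
\bibitem{CY} X. Chen and Q. Yao, The complete convergence theorem holds for contact processes on open clusters of $\ZZ^d\times\ZZ^+$, \emph{J. Stat. Phys.} 135 (2009), 651--680.
\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation, \emph{Electron. Commun. Probab.} 15 (2010), 14--21.
\bibitem{DKT} H. Duminil-Copin, G. Kozma and V. Tassion, Upper bounds on the percolation correlation length, in \emph{In and Out of Equilibrium 3}, Birkh\"auser, 2021.
\bibitem{GM} O. Garet and R. Marchand, D\'eviations mod\'er\'ees de la distance chimique, arXiv:0907.0697.
\bibitem{GM12} O. Garet and R. Marchand, Asymptotic shape for the contact process in random environment, \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.
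\bibitem{FK} E. Friedgut and G. Kalai, Every monotone graph property has a sharp threshold, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2993--3002.
\bibitem{GrM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of percolation is well behaved, \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.
\bibitem{K} N. Keller, On the influences of variables on Boolean functions in product spaces, \emph{Combin. Probab. Comput.} 20 (2011), 83--102; arXiv:0905.4216.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{L} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.
\bibitem{R} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000), 27--32.
\bibitem{Y} Q. Yao, Phase transition for the contact process in a random environment on $\ZZ^d\times\ZZ^+$, arXiv:1802.10459.
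\bibitem{YC} Q. Yao and X. Chen, The complete convergence theorem holds for contact processes in a random environment on $\ZZ^d\times\ZZ^+$, \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1102.3020.
\end{thebibliography}

\end{document}
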